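\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pphi}{\varphi}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal multipliers into martingale $SL^\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale square functions, correction theorems, Muckenhoupt weights}
\subjclass[2020]{60G42, 60G46, 42B20}

\begin{abstract}
Let $|f|\le1$ on a probability space with an arbitrary discrete filtration, and let $S$ be the usual or the conditional square function. For each $s\ge0$ we construct a multiplier $0<m\le1$ such that $S(mf)^2\le s+53$ and $\PP\{m\ne1\}\le\PP\{S(f)^2>s\}$. This is optimal for every individual $f$, up to the value of the additive constant. One multiplier serves both square functions, and it lies in every Muckenhoupt class $A_p$, $p>1$. It follows that a correction on a set of measure $\eps\|f\|_1$ makes both square functions $O(1+\sqrt{\log\eps^{-1}})$, and we identify the best leading constants. These results strengthen three theorems of A.~Tselishchev and answer two of his questions. The construction also applies to singular integrals.
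\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\F_n)_{n\ge0}$ is a filtration on a probability space $(\Omega,\F,\PP)$, with $\F_0$ trivial and $\F=\bigvee_n\F_n$. We write $\E_n=\E(\,\cdot\,|\F_n)$ and $\Delta_n=\E_n-\E_{n-1}$. The square function and the conditional square function of $g\in L^2$ are given by
\[
S(g)^2=\sum_{k\ge1}|\Delta_kg|^2,\qquad \sigma(g)^2=\sum_{k\ge1}\E_{k-1}|\Delta_kg|^2,
\]
and $S_n(g)^2$, $\sigma_n(g)^2$ are the same sums over $k\le n$. The space $SL^\infty$ consists of the functions $g$ with $S(g)\in L^\infty$. Scalar functions are real, and a \emph{multiplier} is a measurable function with values in $[0,1]$.

A bounded function need not belong to $SL^\infty$. For the dyadic filtration, where $S=\sigma$, Jones and M\"uller \cite{JM} showed that every $f$ with $0\le f\le1$ admits a multiplier $m$ with $S(mf)\le C$ and $\E(mf)\ge c\,\E f$. Their multiplier is explicit and is an $A_\infty$ weight.

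Arbitrary filtrations were treated by Tselishchev \cite{Ts}, who proved three theorems. The first two give, for $0\le f\le1$, multipliers with $\E(mf)\ge e^{-\|f\|_\infty}\E f$ and with $\sigma(mf)^2\le18$ or $S(mf)^2\le C$, respectively. The third gives, for $|f|\le1$ and $0<\eps\le1$, a multiplier with
\begin{equation}\label{old}
\PP\{mf\ne f\}\le\eps\|f\|_1,\qquad S(mf)\le C(1+\log\eps^{-1}).
\end{equation}
It is non-constructive, being deduced from the abstract correction theorem of Kislyakov \cite{Kis}. The logarithm is characteristic of that method (see also \cite{St}), and for partial Fourier sums it is sharp \cite{Kis79}. Problem~1 of \cite{Ts} asks for a correction theorem like \eqref{old} for $\sigma$. Problem~2 asks whether the multiplier in such theorems can be an $A_\infty$ weight, even in the dyadic case.

Our main result gives such a theorem and determines the cost of correction for each function separately. For $w>0$ and $1<p<\infty$ put
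\[
[w]_{A_p}=\sup_{n\ge0}\big\|\E_nw\cdot(\E_nw^{-1/(p-1)})^{p-1}\big\|_\infty .
\]

\begin{theorem}\label{main}
Let $|f|\le1$ and $s,t\in[0,\infty]$. There is a multiplier $m>0$ such that
\begin{gather}
\PP\{m\ne1\}\le\PP\{S(f)^2>s\ \text{ or }\ \sigma(f)^2>t\};\label{set}\\
S(mf)^2\le s+53,\qquad \sigma(mf)^2\le t+53;\label{bound}\\
[m]_{A_p}\le C_p\quad\text{for all }1<p<\infty,\label{Ap}
\end{gather}
where $C_p$ depends only on $p$. Conversely, every multiplier $m$ with $S(mf)^2\le s$ and $\sigma(mf)^2\le t$ satisfies
\begin{equation}\label{converse}
\PP\{m\ne1\}\ge\E|f-mf|\ge\PP\{S(f)^2>s+12\ \text{ or }\ \sigma(f)^2>t+12\}.
\end{equation}
\end{theorem}

Thus, if $q$ is the least number $s\ge0$ with $\PP\{S(f)^2>s\}\le\eps$, then
\[
q-12\le\inf\big\{\|S(mf)\|_\infty^2:\ 0\le m\le1,\ \PP\{m\ne1\}\le\eps\big\}\le q+53,
\]
and the same holds for $\sigma$. The proof is constructive for every filtration: $m$ is the limit of an explicit iteration whose $L^2$ error after $k$ steps is at most $2^{-k}$.

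Passing to the worst $f$, we obtain the sharp form of \eqref{old}. It involves an absolute constant $\kappa$ with $1.16<\kappa\le5/3$, defined in Subsection~\ref{kappa} by a one-dimensional extremal problem.

\begin{theorem}\label{univ}
Let $|f|\le1$ and $0<\eps\le1$. There is a multiplier $m>0$ satisfying \eqref{Ap} and
\begin{gather}
\PP\{m\ne1\}\le\eps\Var f\le\eps\|f\|_1;\label{eps}\\
\sigma(mf)^2\le\log\eps^{-1}+66,\qquad S(mf)^2\le\kappa\log\eps^{-1}+66.\label{log}
\end{gather}
For the dyadic filtration the coefficients $1$ and $\kappa$ can be replaced by $8/\pi^2$. If $0\le f\le1$, all three coefficients can be divided by $4$.

For every $\eps$, each of these six bounds becomes false if $66$ is replaced by $-17$, even if the only other requirement on the multiplier is $\E|f-mf|\le\eps$.
\end{theorem}

The bounds \eqref{log} concern squares, so the correct order in \eqref{old} is $\sqrt{\log\eps^{-1}}$. For $0\le f\le1$, condition \eqref{eps} gives $\E(mf)\ge(1-\eps)\E f$. In the setting of the first theorem of \cite{Ts}, the best bound for $\sigma(mf)^2$ compatible with this inequality is therefore $\frac14\log\eps^{-1}+O(1)$.

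Three further strengthenings of Theorem~\ref{main} suggest themselves: removing the additive constant, taking $m$ to be an indicator function, and taking $m\in A_1$. We show in Subsection~\ref{limits} that all three are false.

The question about $A_\infty$ is also raised in \cite{Ts} for the correction theorems of \cite{Kis}. Our construction answers it for singular integrals. Let $K$ be a measurable kernel on $\R^d$, with values in a separable Hilbert space, such that for some $B,\gamma>0$
\[
|K(x,y)|\le\frac{B}{|x-y|^{d}},\qquad |K(x,y)-K(z,y)|\le\frac{B|x-z|^\gamma}{|x-y|^{d+\gamma}},
\]
the second estimate being required when $|x-y|\ge2|x-z|$. Put
\[
T_rg(x)=\int_{|x-y|>r}K(x,y)g(y)\,dy,\qquad T_*g=\sup_{r>0}|T_rg|.
\]

\begin{theorem}\label{CZ}
Suppose that $\|T_*g\|_2\le B\|g\|_2$ for all $g\in L^2(\R^d)$. Let $f\in L^2(\R^d)$, $|f|\le1$, and $\lambda>0$. There is a multiplier $m$, belonging to the classical class $A_p(\R^d)$ for every $p>1$, such that
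\[
|\{m\ne1\}|\le2\,|\{T_*f>\lambda\}|,\qquad T_*(mf)\le C(1+\lambda).
\]
Here $C$ depends only on $d,\gamma,B$, and the $A_p$ constant only on $d,\gamma,B,p$.
\end{theorem}

Again $m$ is the limit of an explicit iteration. The hypothesis holds for all Calder\'on--Zygmund operators, by Cotlar's inequality. This includes the Littlewood--Paley $g$-function and, by \cite{CMM}, the Cauchy integral on a Lipschitz graph. As recounted in \cite{Ts}, a question of Jones on the latter operator motivated \cite{JM}.

The idea of damping $f$ where a square function is large comes from \cite{JM,Ts}. The new point is to let the damping depend on the square function of the \emph{corrected} function. This leads to a nonlinear equation, which we solve by the contraction principle. The estimate needed for it, Lemma~\ref{lip}, is a discrete version of an inequality of Ba\~nuelos and Bennett \cite{BB}. Our proof of that lemma follows Delbaen and Tang \cite{DT}, who used it in contraction arguments for stochastic equations. The stopping time estimates are of the classical type found in \cite{Garsia}, and the definition of $\kappa$ is an instance of Burkholder's method \cite{Bur}.

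Sections 2--4 contain the proofs of Theorems~\ref{main}--\ref{CZ}, and Section~5 lists what remains open.

\section{Proof of Theorem \ref{main}: a fixed point construction}

\subsection{Outline of proof}

Here is the idea. Suppose that $g=f\cdot\pphi(S(g)^2)$, where $\pphi$ vanishes on $[L,\infty)$. Then $g=0$ on the $\F_n$-measurable set $\{S_n(g)^2\ge L\}$. All later martingale differences of $g$ vanish there, so $S(g)$ is bounded. To get a strictly positive multiplier, we use a sequence of shifted cutoffs at once.

If $s=t=\infty$, take $m=1$. Otherwise put
\[
p_j=\frac1{(j+1)^2}-\frac1{(j+2)^2}\quad(j\ge0),\qquad \rho(r)=\frac1{(1+r_+)^2}\quad(r\in\R).
\]
Then $\sum_jp_j=1$ and
\begin{equation}\label{tail}
\sum_{j>r}p_j\le\rho(r)\le\sum_{j\ge r-1}p_j.
\end{equation}
Let $\HH$ be the Hilbert space of real sequences with the norm $|x|^2=\sum_jp_jx_j^2$. Let $\BB$ be the closed subset of $L^2(\Omega;\HH)$ consisting of the functions $G=(G_j)_{j\ge0}$ with $|G|\le1$. We identify a scalar function $f$ with $(f,f,\dots)$. This preserves norms and square functions.

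For $G\in\BB$ define
\[
Z_n(G)=\max\{S_n(G)^2-s,\ \sigma_n(G)^2-t\},\qquad Z(G)=\lim_{n\to\infty} Z_n(G).
\]
The sequence $Z_n(G)$ is adapted and nondecreasing, and $Z_0(G)\le0$. Its increments are at most $4$, and its limit is finite a.e. The next two lemmas are proved in Subsections~\ref{prooflip} and~\ref{proofdecay}.

\begin{lemma}\label{lip}
For $G,G'\in\BB$ we have $\|Z(G)-Z(G')\|_2\le12\|G-G'\|_2$.
\end{lemma}

\begin{lemma}\label{decay}
Let $G\in\BB$, $n\ge0$, and let $R\ge Z_n(G)$ be $\F_n$-measurable. Then
\[
\PP(Z(G)>R+8\,|\,\F_n)\le\tfrac12\PP(Z(G)>R\,|\,\F_n).
\]
\end{lemma}

\emph{The construction.} Let $\pphi$ equal $1$ on $(-\infty,24]$ and $0$ on $[48,\infty)$, and let it be linear in between. Define $\Phi\colon\BB\to\BB$ by
\[
\Phi(G)_j=f\cdot\pphi(Z(G)-j).
\]
We have $|\Phi(G)-\Phi(G')|\le\frac1{24}|Z(G)-Z(G')|$ pointwise. By Lemma~\ref{lip}, $\Phi$ is a contraction with ratio $1/2$. Hence the iterates $\Phi^k(f)$ converge to a fixed point $G$, and
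\begin{equation}\label{close}
\|G-f\|_2\le2\|\Phi(f)-f\|_2.
\end{equation}
For the rest of this subsection write $Z=Z(G)$ and $Z_n=Z_n(G)$. Put
\[
m=\sum_{j\ge0}p_j\pphi(Z-j),\qquad\text{so that}\qquad mf=\sum_{j\ge0}p_jG_j.
\]
Using $\Phi^k(f)$ in place of $G$ in the definition of $m$ produces an $L^2$ error of at most $\frac12\|\Phi^k(f)-G\|_2\le2^{-k}$.

\emph{Proof of \eqref{bound}.} On the $\F_{n-1}$-measurable set $\{Z_{n-1}\ge j+48\}$ we have $G_j=0$, and so $\Delta_nG_j=0$. The Cauchy--Schwarz inequality and \eqref{tail} give
\begin{equation}\label{key}
|\Delta_n(mf)|^2=\Big|\sum_{j>Z_{n-1}-48}p_j\Delta_nG_j\Big|^2\le\rho(Z_{n-1}-48)\,|\Delta_nG|^2.
\end{equation}
Suppose $s<\infty$ and put $x_n=S_n(G)^2$. Then $Z_{n-1}\ge x_{n-1}-s\ge x_n-s-4$. Since $\rho$ is nonincreasing,
\[
S(mf)^2\le\sum_{n\ge1}\rho(x_n-s-52)(x_n-x_{n-1})\le\int_0^\infty\rho(x-s-52)\,dx=s+53.
\]
For $\sigma$, apply $\E_{n-1}$ to \eqref{key} and repeat this computation with $x_n=\sigma_n(G)^2$ and with $t$ in place of $s$.

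\emph{Proof of \eqref{set}.} The right-hand side of \eqref{set} equals $\beta=\PP\{Z(f)>0\}$. Lemma~\ref{decay} with $n=0$ gives
\[
\PP\{Z(f)>8\}\le\beta/2,\qquad \PP\{Z(f)>24\}\le\beta/8.
\]
The function $|\Phi(f)-f|$ is at most $1$ and vanishes where $Z(f)\le24$. So \eqref{close} yields $\|G-f\|_2^2\le\beta/2$, and then Lemma~\ref{lip} yields $\|Z-Z(f)\|_2^2\le72\beta$. As $m=1$ where $Z\le24$,
\[
\PP\{m\ne1\}\le\PP\{Z(f)>8\}+\PP\{|Z-Z(f)|>16\}\le\frac\beta2+\frac{72\beta}{256}\le\beta.
\]

\emph{Proof of \eqref{Ap}.} By \eqref{tail}, $\rho(Z)\le m\le\rho(Z-48)\le49^2\rho(Z)$. In particular $m>0$, and for every $n$
\[
\frac{\rho(Z_n)}{(1+Z-Z_n)^2}\le m\le49^2\rho(Z_n).
\]
With $r=1/(p-1)$ it follows that
\[
\E_nm\cdot(\E_nm^{-r})^{1/r}\le49^2\big(\E_n(1+Z-Z_n)^{2r}\big)^{1/r}.
\]
Lemma~\ref{decay} gives $\PP(Z-Z_n>8k\,|\,\F_n)\le2^{-k}$ for all integers $k\ge0$. So the right-hand side is bounded in terms of $r$ alone.

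\emph{Proof of \eqref{converse}.} Let $m$ now be any multiplier with $Z(mf)\le0$. By Chebyshev's inequality and Lemma~\ref{lip},
\[
\PP\{Z(f)>12\}\le\frac{\|Z(f)-Z(mf)\|_2^2}{144}\le\|f-mf\|_2^2\le\E|f-mf|\le\PP\{m\ne1\}.
\]
Only the two lemmas remain to be proved.

\subsection{Proof of Lemma \ref{lip}}\label{prooflip}

Put $b=G+G'$, $u=G-G'$ and $v_n=|\Delta_nb||\Delta_nu|$. Then
\[
|S(G)^2-S(G')^2|\le\sum_nv_n,\qquad|\sigma(G)^2-\sigma(G')^2|\le\sum_n\E_{n-1}v_n.
\]
The function $|Z(G)-Z(G')|$ is at most the larger of these two sums. Since $8\sqrt2<12$, it suffices to show that each sum has $L^2$ norm at most $8\|u\|_2$.

Let $h\ge0$ with $\|h\|_2=1$, and put $h_n^*=\max_{0\le k\le n}\E_kh$. The integrals of the two sums against $h$ are $\sum_n\E(v_n\E_nh)$ and $\sum_n\E(v_n\E_{n-1}h)$. Both are at most
\[
\E\sum_nh_n^*v_n\le\|u\|_2\Big(\E\sum_n(h_n^*)^2|\Delta_nb|^2\Big)^{1/2}.
\]
For $n\ge1$ write $(h_n^*)^2=D_1+\dots+D_n$, where $D_k\ge0$ is $\F_k$-measurable. Since $|b|\le2$, we have $\E_k\sum_{n\ge k}|\Delta_nb|^2\le\E_k|b-\E_{k-1}b|^2\le16$. Therefore, by Doob's inequality,
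\[
\E\sum_n(h_n^*)^2|\Delta_nb|^2=\sum_k\E\Big[D_k\,\E_k\sum_{n\ge k}|\Delta_nb|^2\Big]\le16\,\E\sup_n(h_n^*)^2\le64.
\]
This proves the lemma.

\subsection{Proof of Lemma \ref{decay}}\label{proofdecay}

By orthogonality, for $G\in\BB$ and $k\ge0$,
\begin{equation}\label{orth}
\E_k\big(S(G)^2-S_k(G)^2\big)=\E_k\big(\sigma(G)^2-\sigma_k(G)^2\big)\le1-|\E_kG|^2.
\end{equation}
Hence $\E_k(Z(G)-Z_k(G))\le2$. Let $\tau=\inf\{k>n:Z_k(G)>R\}$, so that $\{\tau<\infty\}=\{Z(G)>R\}$. On $\{\tau=k\}$ we have $Z_k(G)\le R+4$, and so on this set
\[
\PP(Z(G)>R+8\,|\,\F_k)\le\PP(Z(G)-Z_k(G)>4\,|\,\F_k)\le\tfrac12.
\]
Multiply by the indicator of $\{\tau=k\}$, apply $\E_n$ and sum over $k$. This proves the lemma and completes the proof of Theorem~\ref{main}.

\subsection{What cannot be improved}\label{limits}

\emph{Some additive constant is needed in \eqref{bound}.} Let $\F_1=\F$ have two atoms, of probabilities $\eta<1/2$ and $1-\eta$, and let $f$ be the indicator of the larger one. For $s=\eta^2$ and $t=\infty$, condition \eqref{set} forces $mf=f$. But $\|S(f)\|_\infty^2=(1-\eta)^2>s$.

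For $\sigma$, let $\F_1$ have atoms $P$ and $Q$ of probabilities $2/3$ and $1/3$, and let $\F_2=\F$ split $Q$ into halves. Let $f=0$ on one half and $f=1$ elsewhere. For $s=\infty$ and $t=1/18$, condition \eqref{set} forces $m=1$ on $P$. If $x$ is the mean of $mf$ over $Q$, then $\sigma(mf)^2=\frac29(1-x)^2+x^2\ge\frac2{11}>t$ on $Q$.

\emph{The multiplier must take arbitrarily small positive values.} To see this, apply the following proposition to $g=mf$, where $f$ is the indicator of a closed nowhere dense set of positive measure. It rules out indicator multipliers. It also rules out $A_1$ weights, which satisfy $m\ge c\,\E m$.

\begin{proposition}
Consider the dyadic filtration on $[0,1]$. Suppose that $g\in SL^\infty$ vanishes on a dense open set and takes values in $\{0\}\cup[c,1]$, where $c>0$. Then $g=0$ a.e.
\end{proposition}

\begin{proof}
Assume that $g\ne0$ and put $\delta=c/4$. Call a dyadic interval \emph{live} if $g$ has positive integral over it. If $|J|=2^{-k}$, let $a(J)$ be the value of $S_k(g)^2$ on $J$. Choose a live interval $I$, of length $2^{-n}$, such that $a(J)\le a(I)+\delta^2$ for all live $J$. The same inequality then holds for all $J$. Indeed, $a$ does not grow inside a maximal non-live interval, and such an interval has a live sibling with the same value of $a$.

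Thus $\sum_{k>n}|\Delta_kg|^2\le\delta^2$ on $I$. The variance of $g$ on any dyadic $J\subset I$ is then at most $\delta^2$, so its mean over $J$ is either at most $\delta$ or at least $3\delta$. The means over $J$ and over a half of $J$ differ by at most $\delta$, so the same alternative holds for all $J\subset I$. The first alternative gives $g\le\delta$, hence $g=0$, a.e.\ on the live interval $I$. The second is impossible because $g$ vanishes on some $J\subset I$.
\end{proof}

\section{Proof of Theorem \ref{univ}: sharp constants}

\subsection{Outline of proof}

Theorem~\ref{main} reduces the problem to the distribution of the square functions of a bounded function. We prove the following lemma in Subsections~\ref{upper} and~\ref{lower}.

\begin{lemma}\label{tails}
Let $(Q,a)$ be $(\sigma,1)$ or $(S,\kappa)$, with arbitrary filtrations allowed, or $(S,8/\pi^2)$, with only the dyadic filtration allowed. Then for $r\ge0$
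\begin{gather}
\PP\{Q(f)^2>r+11\}\le e^{-r/a}\Var f\quad\text{whenever }|f|\le1;\label{up}\\
\sup\PP\{Q(f)^2>r\}\ge e^{-(r+4)/a},\label{low}
\end{gather}
where the supremum is over all allowed filtrations and all $f$ with $|f|\le1$.
\end{lemma}

For the upper bounds, apply Theorem~\ref{main} with the threshold $a\log(2/\eps)+11$ for $Q(f)^2$. Then \eqref{up} gives \eqref{eps}, and $a\log2+11+53<66$. If $0\le f\le1$, apply \eqref{up} to $2f-1$ and use the threshold $\frac14(a\log(8/\eps)+11)$.

For sharpness, suppose that every $f$ with $|f|\le1$ has a multiplier with $Q(mf)^2\le L$ and $\E|f-mf|\le\eps$. By \eqref{converse} and \eqref{low}, $e^{-(L+16)/a}\le\eps$. That is, $L\ge a\log\eps^{-1}-16$. If the assumption is made only for $0\le f\le1$, apply it to $(1+f)/2$. This gives $e^{-(4L+52)/a}\le\eps$, that is, $L\ge\frac a4\log\eps^{-1}-13$.

\subsection{The constant $\kappa$}\label{kappa}

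Call $\alpha>0$ \emph{admissible} if there is a concave function $U$ on $[-1,1]$ such that $1-|x|\le U(x)\le1$ and
\begin{equation}\label{bell}
\E\big[U(x+\xi)e^{\alpha\xi^2}\big]\le U(x)
\end{equation}
for all $x\in[-1,1]$ and all random variables $\xi$ with $\E\xi=0$ and $|x+\xi|\le1$. We define $1/\kappa$ as the supremum of the admissible numbers.

It is enough to check \eqref{bell} for two-valued $\xi$. Indeed, for $|x|<1$ that case says that every left difference quotient of $y\mapsto U(y)e^{\alpha(y-x)^2}$ at $x$ is at least every right one. The graph of this function then lies below a line through $(x,U(x))$, which gives \eqref{bell} in general.

The number $\alpha=3/5$ is admissible, with $U(x)=1-x^2$. To see this, put $y=x+\xi$. Since $\E(1-y^2+\xi^2)=1-x^2$, it suffices to show that $(1-y^2)(e^{\alpha\xi^2}-1)\le\xi^2$. Let $u=|y|<1$. We have $|\xi|\le1+u$, and $(e^{\alpha v}-1)/v$ increases with $v$. So it suffices that $\frac35(1+u)^2\le\log\frac2{1-u}$. By Taylor's formula the difference of the two sides is at least $0.09-0.2u-0.1u^2+u^3/3$. The minimum of this cubic on $[0,1]$ is attained at $u=0.1+\sqrt{0.21}$ and exceeds $0.005$.

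In the other direction, take $x=4/5$, and let $x+\xi$ equal $-4/5$ or $1$ with probabilities $1/9$ and $8/9$. Then \eqref{bell} gives $U(4/5)\ge\frac19e^{64\alpha/25}U(-4/5)$. Together with the symmetric inequality, this forces $e^{64\alpha/25}\le9$. Hence
\[
1.16<\frac{64}{25\log9}\le\kappa\le\frac53.
\]
Finally, $1/\kappa$ is itself admissible. Indeed, a uniformly bounded sequence of concave functions has a pointwise convergent subsequence, and \eqref{bell} passes to the limit.

\subsection{Proof of the inequality \eqref{up}}\label{upper}

We omit $f$ from the notation for square functions and write $f_n=\E_nf$.

For $\sigma$, put $F(r)=\E(\sigma^2-r)_+$ and $\tau=\inf\{n\ge0:\sigma_{n+1}^2>r\}$. This is a stopping time with $\sigma_\tau^2\le r$ and $\{\tau<\infty\}=\{\sigma^2>r\}$. By \eqref{orth}, for a.e.\ $r$,
\[
F(r)\le\E[\sigma^2-\sigma_\tau^2;\ \tau<\infty]\le\PP\{\sigma^2>r\}=-F'(r).
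\]
Hence $\PP\{\sigma^2>r+1\}\le F(r)\le e^{-r}F(0)=e^{-r}\Var f$ for all $r\ge0$.

For $S$, let $\alpha=1/a$. For general filtrations take $U$ as in \eqref{bell}. For the dyadic filtration take $U(x)=\cos(\pi x/2)$. This function satisfies \eqref{bell} for symmetric two-valued $\xi$, because $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$. In both cases $M_n=U(f_n)e^{\alpha S_n^2}$ is a nonnegative supermartingale, and $\frac12(1-x^2)\le U(x)\le1$.

Let $\nu$ and $\tau$ be the first times at which $S_n^2$ exceeds $1$ and $r+5$, respectively. Then $S_\nu^2\le5$, $S_\tau^2\le r+9$ and $\PP\{\nu<\infty\}\le\E S^2=\Var f$. Optional stopping gives
\[
e^{\alpha(r+5)}\E[U(f_\tau);\ \tau<\infty]\le\E[M_\tau;\ \tau<\infty]\le\E[M_\nu;\ \nu<\infty]\le e^{5\alpha}\Var f.
\]
By Markov's inequality and \eqref{orth},
\[
\PP\{S^2>r+11\}\le\tfrac12\E[S^2-S_\tau^2;\ \tau<\infty]\le\E[U(f_\tau);\ \tau<\infty]\le e^{-\alpha r}\Var f.
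\]

\subsection{Proof of the inequality \eqref{low}}\label{lower}

For $\sigma$, consider a martingale that starts at $0$. At each step, while it is still at $0$, it jumps to $1$ or to $-1$ with probability $\delta/2$ each, and it then stops. Its limit $f$ satisfies $\PP\{\sigma(f)^2>r\}=(1-\delta)^{\lfloor r/\delta\rfloor}$. This tends to $e^{-r}$ as $\delta\to0$.

In the dyadic case let $(f_n)$ be the symmetric random walk from $0$ with steps $\pm1/k$, stopped at the time $\tau$ when it reaches $\pm1$. Then $S(f)^2=\tau/k^2$ and
\[
\PP\{\tau>n\}\ge\E\cos(\pi f_n/2)=\cos^n\frac{\pi}{2k}.
\]
For $n=\lceil rk^2\rceil$ the right-hand side tends to $e^{-\pi^2r/8}$ as $k\to\infty$.

It remains to treat $(S,\kappa)$. Let $N(r)$ be the supremum of $\PP\{S^2>r\}$ over all simple martingales in $[-1,1]$, that is, those with finitely many steps and values. Stopping when $S_n^2$ first exceeds $r$ shows that $N(r+4+r')\le N(r)N(r')$ for $r'\ge0$. Hence $N(k(r+4))\le N(r)^k$.

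Suppose that $N(r)<e^{-(r+4)/\kappa}$ for some $r$. Then there is $\alpha>1/\kappa$ for which the function
\[
V(x)=\sup\big\{\E e^{\alpha S(f)^2}:\ (f_n)\text{ is a simple martingale in }[-1,1],\ f_0=x\big\}
\]
is bounded. Following a first step $\xi$ by almost extremal martingales shows that $V$ satisfies \eqref{bell} for two-valued $\xi$. In particular $V$ is concave. It is also even and positive, so $1-|x|\le V(x)/V(0)\le1$. Thus $\alpha$ is admissible, a contradiction. Lemma~\ref{tails} and Theorem~\ref{univ} are proved.

\section{Proof of Theorem \ref{CZ}: singular integrals}

\subsection{Outline of proof}

In this section $C$ denotes constants depending only on $d,\gamma,B$. The place of the martingale structure is taken by two classical properties of $T_*$. We recall their proofs in the next subsection.

\begin{lemma}\label{max}
Let $g\in L^2(\R^d)$, $|g|\le1$, and $\mu\ge0$. Then $\|T_*g\|_{\BMO}\le C$. If $T_*g\le\mu$ a.e.\ on $\{g\ne0\}$, then $T_*g\le\mu+C$ everywhere.
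\end{lemma}

Let $\psi$ equal $1$ on $(-\infty,\lambda+2B]$ and $0$ on $[\lambda+4B,\infty)$, and let it be linear in between. With $p_j$ as in Section~2, define
\[
\Gamma(Z)=\sum_{j\ge0}p_j\,T_*\big(f\cdot\psi(Z-j)\big),\qquad Z\in L^2(\R^d).
\]
Since $T_*$ is sublinear, $\Gamma$ is a contraction of $L^2$ with ratio $1/2$. Let $Z$ be its fixed point, and put
\[
q_j=\frac1{(j+1)^5}-\frac1{(j+2)^5},\qquad g_j=f\cdot\psi(Z-j),\qquad m=\sum_{j\ge0}q_j\psi(Z-j).
\]

Let $\beta=|\{T_*f>\lambda\}|$. Each function $f\cdot\psi(T_*f-j)$ differs from $f$ by at most $1$, on a set of measure at most $\beta$. Hence
\[
\|Z-T_*f\|_2\le2\|\Gamma(T_*f)-T_*f\|_2\le2B\sqrt\beta,
\]
and so
\[
|\{m\ne1\}|\le|\{Z>\lambda+2B\}|\le\beta+|\{|Z-T_*f|>2B\}|\le2\beta.
\]

Almost everywhere on $\{g_j\ne0\}$ we have $p_jT_*g_j\le Z\le\lambda+4B+j$. Lemma~\ref{max} and the estimate $q_j/p_j\le C(j+1)^{-3}$ give
\[
T_*(mf)\le\sum_jq_jT_*g_j\le\sum_jq_j\Big(\frac{\lambda+4B+j}{p_j}+C\Big)\le C(1+\lambda).
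\]

Finally, $m$ is comparable to $b^{-5}$, where $b=1+(Z-\lambda)_+$. Since $Z=\sum_jp_jT_*g_j$, Lemma~\ref{max} gives $\|b\|_{\BMO}\le C$. Let $b_Q$ be the mean of $b$ over a ball $Q$. As $b\ge1$, both $b/b_Q$ and $b_Q/b$ are at most $1+|b-b_Q|$. By the John--Nirenberg inequality, the mean over $Q$ of any fixed real power of $b/b_Q$ is bounded uniformly in $Q$. Hence $m\in A_p$ for every $p>1$, with the stated dependence of the constants.

\subsection{Proof of Lemma \ref{max}}

If $|x-z|\le2r$, then
\begin{equation}\label{osc}
|T_rg(x)-T_rg(z)|\le C.
\end{equation}
Indeed, over $\{|y-x|>4r\}$ we use the smoothness of $K$. Over the remaining ball, both truncated kernels are at most $Br^{-d}$.

Let $Q$ be a ball of radius $R$, and write $g=g'+g''$ with $g'=g\mathbf 1_{2Q}$. The mean of $T_*g'$ over $Q$ is at most $2^{d/2}B$. On $Q$ we have $T_*g''=\sup_{r\ge R}|T_rg''|$, and by \eqref{osc} this function oscillates by at most $C$ there. This proves the first assertion.

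For the second, we may assume that $g\ne0$. Then $F=\{T_*g\le\mu\}$ is nonempty and $g=0$ a.e.\ outside $F$. Given $x$ and $r$, put $R=\max\{r,\operatorname{dist}(x,F)\}$ and choose $z\in F$ with $|x-z|\le2R$. By \eqref{osc},
\[
|T_rg(x)|=|T_Rg(x)|\le|T_Rg(z)|+C\le\mu+C.
\]

\section{Open problems}

\textbf{Problem 1.} Subsection~\ref{kappa} characterizes $\kappa$, but we have no closed formula for it and have proved only that $1.16<\kappa\le5/3$. What is its value?

\textbf{Problem 2.} The additive constants in \eqref{bound} cannot be zero, and we have not tried to optimize the value $53$. What are the best constants for $S$ and for $\sigma$?

\textbf{Problem 3.} If the proof of Theorem~\ref{CZ} is run with the single index $j=0$ and $p_0=q_0=1$, it gives $T_*(mf)\le\lambda+C$, but $m$ may then vanish. Can this additive bound be combined with the $A_p$ property, as it is in Theorem~\ref{main}?

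\end{document}
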